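\documentclass[11pt,letterpaper]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\title{A 1.686-Approximation for the Uniform Cost-Distance Steiner Tree Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The uniform cost-distance Steiner tree problem asks for a rooted Steiner tree that minimizes its length plus a weighted sum of the root-terminal path lengths. We lower the best known approximation factor from $2.041$ \cite{Perner} to $1.686$. For spanning trees, including the cable-trench problem, we lower it from $1.698$ to $1.408$. In the Euclidean and the Manhattan plane we obtain a polynomial-time approximation scheme.

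Earlier algorithms fix a short Steiner tree first and then add connections to the root. We optimize the tree together with a flow that may also use edges outside the tree, by a non-oblivious local search, and round the flow at the end. A single move can insert arbitrarily many edges. We find such moves by dynamic programming and color coding.
\end{abstract}

\section{Introduction}

A network that distributes a signal should be cheap to build, and it should reach its critical sinks quickly. The \textsc{Uniform Cost-Distance Steiner Tree Problem}, which arises in chip design, combines both goals in one objective.

We are given a metric space $(M,c)$, a root $r\in M$, a finite set $T\subseteq M\setminus\{r\}$ of terminals, and delay weights $w\colon T\to\mathbb{Q}_{\ge0}$. We look for a tree $A$ with $T\cup\{r\}\subseteq V(A)\subseteq M$ that minimizes
\[
  \cost(A):=c(A)+\sum_{t\in T}w(t)\,\dist_A(r,t).
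\]
The total edge length $c(A)$ is the \textbf{connection cost}, the sum is the \textbf{delay cost}, and $\OPT$ is the optimum value. Any connected multigraph containing $T\cup\{r\}$ can serve as a solution, because a shortest-path tree in it costs no more. Except for the results on the plane, $M$ is finite and part of the input, and $n:=|M|$. The \textbf{spanning case} is $M=T\cup\{r\}$. With equal weights it is the \emph{cable-trench problem}, which has no PTAS unless $\mathrm P=\mathrm{NP}$ \cite{BPR}.

The problem goes back to Meyerson, Munagala and Plotkin \cite{MMP}, who derived a constant factor from shallow-light trees. Let $\beta$ be an approximation factor for minimum-length Steiner trees; the best one known is $\ln4+\eps$ \cite{BGRS,TZ}. Khazraei and Held \cite{KH} obtained the factor $1+\beta$ by cutting a short Steiner tree into pieces and joining each piece to the root. Foos, Held and Spitzley \cite{FHS} refined this to
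\begin{equation}\label{eq:fhs}
  \beta+\frac{\beta}{\sqrt{\beta^2+1}+\beta-1},
\end{equation}
which is about $2.048$ for $\beta=\ln4$ and equals $1+1/\sqrt2\approx1.707$ for $\beta=1$. Both analyses bound $\OPT$ from below by the minimum length of a Steiner tree plus $\sum_t w(t)c(r,t)$. This bound can be off by the factor $1+1/\sqrt2$ \cite{FHS}.

Recently, Perner \cite{Perner} passed this barrier by connecting pairs of vertices jointly to the root. His factors, $2.041$ in general and $1.698$ in the spanning case, are the best that we know of. He also showed that his algorithm cannot guarantee less than $3/2$ in the spanning case.

\subsection{Our contribution}

Let $H_j:=1+\frac12+\dots+\frac1j$ and $H_0:=0$. All our algorithms are deterministic.

\begin{theorem}\label{thm:main}
For all fixed rational $\nu,\eps>0$, the \textsc{Uniform Cost-Distance Steiner Tree Problem} has a polynomial-time $(\rho(\nu)+\eps)$-approximation algorithm, where
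\[
  \rho(\nu):=\max\Bigg\{(1+\nu)\ln4,\ \ 1+\frac1{2\nu}\sum_{j\ge1}\frac{e^{-\nu H_j}}{2^j(j+1)}\Bigg\}.
\]
In particular, it has a $1.686$-approximation algorithm.
\end{theorem}

This factor is smaller than (\ref{eq:fhs}) even for $\beta=1$.

\begin{theorem}\label{thm:spanning}
In the spanning case, Theorem~\ref{thm:main} holds with $\rho(\nu):=1+\max\{\nu,\ e^{-\nu}/(4\nu)\}$. In particular, this case has a $1.408$-approximation algorithm.
\end{theorem}

Zero weights give the Steiner tree problem, so the natural goal is to match the factor known for that problem. In general metrics we do not reach $\ln4+\eps$. In the plane, where \cite{FHS} gives $1+1/\sqrt2+\eps$, we do match the Steiner tree factor.

\begin{theorem}\label{thm:plane}
The \textsc{Uniform Cost-Distance Steiner Tree Problem} has a polynomial-time approximation scheme in $(\mathbb{R}^2,\ell_1)$ and in $(\mathbb{R}^2,\ell_2)$.
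\end{theorem}

Our main algorithm extends the local search of Traub and Zenklusen \cite{TZ} for Steiner trees. Like theirs, it relies on the witness trees of Byrka, Grandoni, Rothvo\ss{} and Sanit\`a \cite{BGRS}, on a harmonic potential as in \cite{GORZ}, and on small components in the style of Borchers and Du \cite{BD}. We let units of delay weight share the cost of an edge with the witness edges, much as elements share the cost of a set in the local search of Gupta, Lee and Li \cite{GLL}. The new ingredients are a potential for these two kinds of users and a way to find moves of unbounded size. Such moves are needed because a unit of weight has to be rerouted all the way to the root.

Section~\ref{sec:rounding} contains a rounding lemma that underlies all three theorems. Section~\ref{sec:improvement} develops the local search and proves Theorems~\ref{thm:main} and~\ref{thm:spanning}. Section~\ref{sec:plane} treats the plane, and Section~\ref{sec:conclusion} discusses what remains open.

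\section{Rounding Flows along a Steiner Tree}\label{sec:rounding}

Let $G$ be a multigraph on points of $M$ whose edges have an arbitrary reference orientation. A \textbf{$w$-flow} is a vector $f\in\mathbb{R}^{E(G)}$ with net outflow $w(t)$ at each $t\in T$ and net outflow $0$ outside $T\cup\{r\}$. Put $\|f\|:=\sum_e c(e)|f(e)|$. By path decomposition, every graph containing the support of $f$ has delay cost at most $\|f\|$. We write $x_+:=\max\{x,0\}$.

\begin{lemma}\label{lem:round}
Let $B\subseteq E(G)$ connect $T\cup\{r\}$, let $f$ be a $w$-flow in $G$, let $\mu>0$, and put $x_e:=|f(e)|/\mu$. In polynomial time we can compute a solution of cost at most
\[
  \|f\|+\sum_{e\in B}c(e)\Big(1+\frac\mu2(1-x_e)_+\Big)+\sum_{e\notin B}c(e)\min\{1,x_e\}.
\]
\end{lemma}

\begin{proof}
Let $f^0$ be a $w$-flow supported on $B$. Then $(f-f^0)/\mu$ is a circulation. By flow integrality, it is a convex combination of integral circulations that round each of its entries up or down. Such a combination with polynomially many terms can be computed. Draw $g$ from it and put $f':=f^0+\mu g$. This is a $w$-flow with mean $f$, and each $f'(e)$ is constant or takes two values at distance $\mu$.

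For $e\notin B$, these values are multiples of $\mu$, so they do not have opposite signs. Hence $\mathbb{E}|f'(e)|=|f(e)|$ and $\Pr[f'(e)\ne0]=\min\{1,x_e\}$.

For $e\in B$, orient $e$ so that $f(e)\ge0$. Either $f'(e)$ is never negative, and then $\mathbb{E}|f'(e)|=f(e)$, or it takes the values $-s$ and $\mu-s$ for some $0<s<\mu-f(e)$. In the second case,
\[
  \mathbb{E}|f'(e)|-f(e)=2s\,\frac{\mu-s-f(e)}{\mu}\le\frac\mu2(1-x_e)^2\le\frac\mu2(1-x_e).
\]
So the component of $r$ in $B\cup\mathrm{supp}(f')$ satisfies the bound in expectation. We try all $g$.
\end{proof}

Suppose that $B$ is a Steiner tree of length $C$, and $f$ sends every weight to $r$ on a new direct edge. Then the lemma gives the bound $(1+\frac\mu2)C+(1+\frac1\mu)\sum_tw(t)c(r,t)$ of \cite{FHS}. In this special case the proof is a randomized aggregation of weights on a tree, as used in \cite{GKR} and \cite{Perner}. We will gain by choosing $B$ so that it carries much of the flow.

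\subsection{Normalizing the instance}

Fix a small $\eps>0$ with $1/\eps\in\mathbb{N}$, and put $\delta:=\eps^2$.

\begin{lemma}\label{lem:normal}
Losing a factor $1+\cO(\eps)$ in the approximation guarantee, we may assume that all weights are multiples of $\delta$ and at most $2/\eps$. For finite $M$, we may also assume that all distances are integers bounded by a polynomial in $n$.
\end{lemma}

\begin{proof}
If $w(t)>1/\eps$, set this weight to zero and add the edge $\{r,t\}$ at the end. The optimum drops by at least $w(t)c(r,t)$, and we later pay at most $(1+\eps)w(t)c(r,t)$.

Next, let $B_0$ be a minimum spanning tree of $T\cup\{r\}$. List the terminals in depth-first order and round all prefix sums of $w$ down to multiples of $\delta$. This defines weights $w'$, and the weight of each subtree changes by less than $\delta$. So the $w$-flow and the $w'$-flow on $B_0$ differ by a vector $g$ with $\|g\|\le\delta c(B_0)$. Let a tree $A$ be a solution for one of the two weight functions. Apply Lemma~\ref{lem:round} with $B=E(A)$ and $\mu=\eps$ to the flow on $A$ together with $\pm g$ on a separate copy of the edges of $B_0$. As $c(B_0)\le2c(A)$, we get a solution for the other weight function of cost at most
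\[
 (1+\eps/2)\cost(A)+(1+1/\eps)\,\delta c(B_0)\le(1+5\eps)\cost(A).
\]
Using this in both directions proves the first claim.

Finally, let $\Delta:=\max_{t\in T}c(r,t)$, so that $\Delta\le\OPT\le(n+w(T))\Delta$. Delete all points farther than $(n+w(T))\Delta$ from $r$, and round distances up to multiples of $\eps\Delta/(n(1+w(T)))$. This preserves the triangle inequality and adds at most $\eps\Delta$ to the cost of any tree. Now rescale.
\end{proof}

We regard each terminal $t$ as holding $w(t)/\delta$ \textbf{units} of weight $\delta$. The set $U$ of all units has polynomial size.

\section{Improving the Approximation Ratio}\label{sec:improvement}

Fix $\nu>0$ and put
\[
  \mu:=2\nu,\qquad N:=2/\eps^3,\qquad \ell:=N/\eps,\qquad k:=2^\ell .
\]
A \emph{constant} may depend on $\eps$ and $\nu$, but the factors hidden in $\cO(\eps)$ depend only on $\nu$.

\subsection{Configurations and their potential}

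A \textbf{configuration} consists of a multigraph $G$ on points of $M$, a spanning tree $W$ on $T\cup\{r\}$ called the \textbf{witness tree}, and the following walks in $G$, none of which repeats an edge. Each witness edge $g\in W$ has a walk between its endpoints. Each unit $u\in U$ has a walk from its terminal to $r$.

For $e\in E(G)$, let $j_e$ be the number of witness walks using $e$, and let $f_e$ be $\delta$ times the number of unit walks using $e$. We require $j_e\le k$ and $f_e\le N\delta$. The edges with $j_e\ge1$ connect $T\cup\{r\}$. So Lemma~\ref{lem:round} yields a solution of cost at most $\sum_ec(e)\kappa(j_e,f_e)$, where
\[
  \kappa(j,f):=f+\begin{cases}\min\{1,f/\mu\}&\text{if }j=0,\\ 1+\nu(1-f/\mu)_+&\text{if }j\ge1.\end{cases}
\]
(As $\kappa$ increases with $f$, cancellation of opposite flows can only help.) The local search is guided by a different function.

\begin{lemma}\label{lem:potential}
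There are nonnegative functions $\varphi,a,b$ on $\mathbb{Z}_{\ge0}\times\mathbb{R}_{\ge0}$ with $\varphi(0,0)=0$ such that
\begin{enumerate}
\item[(i)] $\varphi(j,f)-\varphi(j',f')\ge(j-j')\,a(j,f)+(f-f')\,b(j,f)$ for all $j'\le j$ and $f'\le f$;
\item[(ii)] $j\,a(j,f)+f\,b(j,f)=\kappa(j,f)$;
\item[(iii)] for $j\ge1$ we have $a(j,f)>0$ and $\varphi(j,f)\le\alpha_j+\sigma_jf$, where
\[
 \alpha_j:=(1+\nu)H_j,\qquad \sigma_j:=1+\frac{e^{-\nu H_j}}{2\nu(j+1)}.
\]
\end{enumerate}
\end{lemma}

The proof is a short calculation, given in Appendix~\ref{app:potential}. The algorithm uses only a constant number of values of $a,b,\alpha_j,\sigma_j$. We round those of $a,b$ down and those of $\alpha_j,\sigma_j$ up to rationals, by a factor of at most $1+\eps$, and keep their names. This preserves (i) and the inequalities in (iii). Let $a_0>0$ be the least value $a(j,f)$ with $j\ge1$ that can occur.

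Define the \textbf{potential} of a configuration and the \textbf{shares} of $g\in W$ and $u\in U$ by
\[
 \Phi:=\sum_{e\in E(G)}c(e)\varphi(j_e,f_e),\qquad
 a(g):=\sum_{e}c(e)a(j_e,f_e),\qquad
 b(u):=\delta\sum_{e}c(e)b(j_e,f_e),
\]
where the last two sums run over the walks of $g$ and $u$. By (i), deleting any set of walks lowers $\Phi$ by at least the sum of their shares. In particular, all shares sum to at most $\Phi$.

We start with the star $W$ centered at $r$ and give each witness edge and each unit a private direct edge. Then $\Phi$ is polynomially bounded, and it will never increase.

Round each $a(g)$ down to a power $\bar a(g)$ of $1+\eps$. For $\theta>0$, let $W_\theta$ be the forest on $T\cup\{r\}$ formed by the witness edges with $\bar a(g)<\theta$. A \textbf{cluster} is the vertex set $S$ of a component of some $W_\theta$ with $r\notin S$. Its \textbf{prize} $y_S$ is the length of the interval of all $\theta$ for which $S$ is a component. The clusters form a laminar family $\cS$. Counting components for each $\theta$ gives $y(\cS)=\bar a(W)$. By (ii), we can therefore compute a solution of cost at most
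\begin{equation}\label{eq:output}
  (1+\eps)^2\big(y(\cS)+b(U)\big).
\end{equation}

Let $\theta_S$ be the least $\bar a(g)$ of a witness edge with exactly one end in $S$. The \textbf{size} of $S$ is
\[
  z_S:=\sum_{S'\in\cS,\ S'\subseteq S}y_{S'}=\theta_S+\bar a(W[S]).
\]
Its \textbf{class} is the integer $i$ with $2^i\le z_S<2^{i+1}$. The definitions and the bound $\bar a(\{s,t\})\ge a_0c(s,t)/2$ give the following facts.
\begin{enumerate}
\item[(C1)] We have $y_S\ge\eps\theta_S/2$. If $S\subsetneq S'$, then $\theta_{S'}\ge(1+\eps)\theta_S$.
\item[(C2)] A chain of clusters with largest member $S$ has total prize at most $\theta_S\le z_S$.
\item[(C3)] The diameter of $S$ is at most $2z_S/a_0$.
\item[(C4)] There are $\cO(\log n)$ classes, and every chain has $\cO(\log n)$ members.
\end{enumerate}

\subsection{Blocks and trunks}

\begin{definition}
A \textbf{block} $K$ is a rooted tree with at most $k$ vertices, placed at points of $M$ (not necessarily distinct), with length $c(K)>0$. Its root, the \textbf{outlet}, and its leaves, the \textbf{inlets}, are placed in $T\cup\{r\}$. It comes with a spanning tree on the inlets and the outlet, whose edges define \textbf{witness paths} in $K$. Each edge $e$ of $K$ has an index $j(e)\in\{1,\dots,k\}$ that is at least the number of witness paths through $e$.
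\end{definition}

There are polynomially many blocks. For a block $K$ and an inlet $v$ with path $K_v$ to the outlet, put
\[
  \alpha(K):=\sum_{e\in E(K)}c(e)\,\alpha_{j(e)}+\eps c(K),\qquad
  \sigma(K,v):=\delta\sum_{e\in E(K_v)}c(e)\,\sigma_{j(e)}+\frac\eps Nc(K).
\]
These are the prices for inserting $K$ and for sending one unit through it. We say that $K$ \textbf{leaves} a set $S$ if some inlet lies in $S$ and the outlet does not. The family $\cS(K)$ of clusters left by $K$ is a union of at most $k$ chains.

\begin{lemma}\label{lem:insert}
Let $\cK$ be a nonempty family of blocks that is connected through the set $X$ of positions of its inlets and outlets, and let $o\in X$. Let $U'$ be a set of at most $N$ units. Suppose that each $u\in U'$ has a walk to $r$ made of paths $K_v$ in distinct members of $\cK$, and let $\lambda(u)$ be the sum of their prices $\sigma(K,v)$. Then we can lower $\Phi$ by at least
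\[
  \eps+y\big(\{S\in\cS: S\cap X\ne\emptyset,\ o\notin S\}\big)+\sum_{u\in U'}\big(b(u)-\lambda(u)\big)-\sum_{K\in\cK}\alpha(K).
\]
\end{lemma}

\begin{proof}
Add new copies of the edges of all blocks to $G$. Choose witness paths that define a spanning tree $W'$ on $X$. Contract $X$ in $W$, run Kruskal's algorithm with weights $\bar a$, and let $R$ be the set of rejected edges. The new witness tree is $(W\setminus R)\cup W'$. The units in $U'$ switch to their new walks.

If $m(\theta)$ components of $W_\theta$ meet $X$, then exactly $m(\theta)-1$ edges of $R$ have weight at least $\theta$. Integrating over $\theta$ shows that $\bar a(R)$ is at least the prize term in the claim. The potential of the old edges drops by at least $\bar a(R)+b(U')$. By Lemma~\ref{lem:potential}(i), $\varphi$ is nondecreasing in $j$. So by (iii), the new edges have potential at most $\sum_K(\alpha(K)-\eps c(K))+\sum_{u\in U'}\lambda(u)$. Finally, $c(K)\ge1$.
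\end{proof}

If a block satisfies $y(\cS(K))>\alpha(K)$, we apply the lemma to it alone, with $U'=\emptyset$ and its outlet as $o$. This lowers $\Phi$ by at least $\eps$. We will look for larger moves only when
\begin{equation}\label{eq:star}
  y(\cS(K))\le\alpha(K)\quad\text{for every block }K.
\end{equation}
Note that $c(K)\le\alpha(K)\le\bar\alpha\,c(K)$ for the constant $\bar\alpha:=\eps+\max_{j\le k}\alpha_j$.

\begin{definition}
A \textbf{trunk} consists of a finite family of blocks and between $1$ and $N$ distinct units. Each block is attached to $r$ or to an inlet of another block, and each unit to an inlet. The point of attachment has the same position as the outlet of the block or the terminal of the unit. Following attachments always leads to $r$, so each unit has a \textbf{route} to $r$. Every block must lie on some route.

The root has \textbf{label} $0$. A block $K$ or unit $u$ takes the label $\lambda(K)$ or $\lambda(u)$ of its point of attachment. An inlet $v$ of $K$ has label $\lambda(K)+\sigma(K,v)$.
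\end{definition}

A \textbf{credit} of a trunk is a pair $(K,S)$ of one of its blocks and a cluster $S\in\cS(K)$ with
\begin{equation}\label{eq:credit}
  z_S\ge\frac\eps kc(K).
\end{equation}
The \textbf{value} of a trunk with a chosen set $\Gamma$ of credits is
\[
  \sum_{(K,S)\in\Gamma}y_S+\sum_u\big(b(u)-\lambda(u)\big)-\sum_K\alpha(K).
\]
If the value is positive and no cluster is credited twice, then Lemma~\ref{lem:insert} with $o=r$ lowers $\Phi$ by at least $\eps$.

\subsection{Finding an improving trunk}

A dynamic program cannot remember all clusters that it has credited. The next lemma shows that it need not: if two credits for one cluster have very different labels, a shortcut pays for the error.

\begin{lemma}\label{lem:repair}
There is a constant $\Lambda>0$ with the following property. Assume (\ref{eq:star}). Suppose we are given a trunk with credits of positive value, such that any two distinct credits $(K,S),(K',S)$ for the same cluster satisfy $|\lambda(K)-\lambda(K')|\ge\Lambda z_S$. Then we can lower $\Phi$ by at least $\eps$.
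\end{lemma}

\begin{proof}
Put $\Lambda_0:=2k/\eps+2/a_0$ and $\Lambda:=(\bar\alpha+\delta\sigma_1+1)\Lambda_0+k$. In this proof, $\lambda$ always denotes the labels in the given trunk. Call a credit $(K,S)$ \emph{redundant} if there is a credit $(K',S)$ with $\lambda(K')<\lambda(K)$.

For each block $K$ with a redundant credit, choose one, $(K,S)$, of maximum size $z(K):=z_S$, and a corresponding $K'$. Detach $K$ and reattach it, through a new one-edge block $J_K$ of index $1$, to the point where $K'$ was originally attached. If the two positions coincide, omit $J_K$. Both $K$ and $K'$ have an inlet in $S$, so (\ref{eq:credit}) and (C3) give
\[
 c(J_K)\le c(K)+2z_S/a_0+c(K')\le\Lambda_0z(K).
\]
The old labels of the blocks still decrease strictly along attachments. Hence every unit again has a route to $r$. Delete all blocks that lie on no route, together with their credits, and delete all redundant credits. We obtain a trunk in which no cluster is credited twice.

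It remains to show that the value has not decreased. By (\ref{eq:star}), deleting an old block with all its credits does no harm. Consider a reattached block $K$ that survives. We pay $\alpha(J_K)\le\bar\alpha\Lambda_0z(K)$. Its redundant credits lie in at most $k$ chains, so by (C2) their prize is at most $k\,z(K)$. On the other hand, the reattachment lowers the label of every unit whose new route contains $K$ by at least
\[
 \lambda(K)-\lambda(K')-(\delta\sigma_1+1)\,c(J_K)\ \ge\ (\bar\alpha\Lambda_0+k)\,z(K).
\]
These savings add up along a route, and at least one unit is routed through $K$.
\end{proof}

We enforce the hypothesis of Lemma~\ref{lem:repair} by color coding \cite{AYZ}. If $S$ has class $i$, the \textbf{window} of a credit $(K,S)$ is the integer $\lfloor\lambda(K)/(\Lambda2^{i+1})\rfloor$. Given a coloring $\chi\colon\cS\to\{1,\dots,Q\}$, two distinct credits of a trunk \textbf{conflict} if their clusters have the same class and color, and their windows differ by at most one. Conflict-free credits satisfy the separation required in Lemma~\ref{lem:repair}.

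\begin{lemma}\label{lem:dp}
Let $Q$ be a constant, let $\lambda_{\max}$ be polynomially bounded, and let $\chi$ be given. Among all trunks with conflict-free credits and unit labels at most $\lambda_{\max}$, one of maximum value can be found in polynomial time.
\end{lemma}

\begin{proof}
We build the trunk from the root, adding blocks and units in order of their labels. An \emph{open end} is a position and a label at which exactly one block or unit is still to be attached. A state consists of
\begin{itemize}
\item a multiset of open ends and the set of units attached so far, at most $N$ objects in total;
\item the label $\lambda$ processed last;
\item for each class $i$ and each color, whether this combination was credited in window $\lfloor\lambda/(\Lambda2^{i+1})\rfloor$, in the preceding window, or in neither.
\end{itemize}
All labels are multiples of a fixed rational constant and at most $\lambda_{\max}$. By (C4), the last item has $3^{\cO(Q\log n)}$ possible values. So there are polynomially many states.

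The initial states have between $1$ and $N$ open ends $(r,0)$. A transition removes an open end of minimum label, advances $\lambda$ to this label and updates the last item. Then it does one of two things. Either it attaches a new unit located there. Or it attaches a block with credits that cause no conflict, and opens a nonempty multiset of its inlets. By (C4), a block has only polynomially many sets of credits. The gain of a transition is its contribution to the value. The final states are those without open ends.

Each transition attaches a unit or increases the sum of the open labels, so the state graph is acyclic. In any trunk, distinct open ends lead to distinct units that are not yet attached, so the limit $N$ excludes no trunk. Thus the paths from initial to final states describe exactly the trunks in question, and we compute a longest one.
\end{proof}

Algorithm~\ref{alg:main} summarizes the method. It uses a universal family $\mathcal{H}$ of polynomially many colorings \cite{CW}: two distinct clusters get the same color in at most a $1/Q$ fraction of them. We fix $Q$ and $\lambda_{\max}$ in Section~\ref{sec:main-result}.

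\begin{algorithm}[tb]
\textbf{Step 1 (initial configuration):}

Normalize the instance by Lemma~\ref{lem:normal} and start from the star configuration.

\medskip
\textbf{Step 2 (local search):}

Compute shares and clusters. If some block violates (\ref{eq:star}), insert it by Lemma~\ref{lem:insert} and repeat Step~2. Otherwise, apply Lemma~\ref{lem:dp} to every $\chi\in\mathcal H$. If a trunk of positive value is found, apply Lemma~\ref{lem:repair} and repeat Step~2.

\medskip
\textbf{Step 3 (rounding):}

Turn the configuration into a tree by Lemma~\ref{lem:round} and undo the normalization.
\caption{Local search with parameters $\nu$ and $\eps$.}\label{alg:main}
\end{algorithm}

\subsection{Decomposing an optimum solution}

Let $\rho=\rho(\nu)$ be as in Theorem~\ref{thm:main} or, in the spanning case, as in Theorem~\ref{thm:spanning}.

\begin{lemma}\label{lem:decomp}
There are a family $\cK^*$ of blocks and a set of trunks, built from disjoint subfamilies of $\cK^*$, with the following properties. Each unit belongs to exactly one trunk, each nonempty $S\subseteq T$ is left by a block of $\cK^*$, and
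\begin{equation}\label{eq:decomp}
  \sum_{K\in\cK^*}\alpha(K)+\sum_{u\in U}\lambda(u)\le(\rho+\cO(\eps))\,\OPT.
\end{equation}
\end{lemma}

\begin{proof}
Root an optimum tree at $r$. Using edges of length zero, give each terminal and each unit a leaf of its own, and let every vertex other than $r$ have at most two children.

\textbf{Bounding the number of units.} Proceed bottom-up. Whenever the current subtree of a vertex $v\ne r$ holds at least $N/2$ units, replace the edge above $v$ by $\{r,v\}$. These units weigh at least $1/\eps$, so $c(r,v)$ is at most $\eps$ times their original delay cost. No root path gets longer. Hence the cost is now at most $(1+\eps)\OPT$, and each branch at $r$ holds at most $N$ units. Remove useless leaves and shortcut non-root vertices with one child. Now every \emph{inner} vertex, that is, every non-leaf other than $r$, has two children.

In the spanning case, we make each edge of positive length a block of index $1$, observe that $\alpha_1,\sigma_1\le\rho+\cO(\eps)$, and skip the next two steps.

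\textbf{Cutting into blocks.} From each inner vertex, walk to its first child and then along second children to a leaf. These paths are edge-disjoint. So for some residue modulo $\ell$, the paths starting at depths with this residue have at most a $1/\ell$ fraction of the total length. Move each inner vertex at such a depth to the position of the leaf of its path. Every edge carries weight at most $N\delta$, so the cost grows by a factor of at most $1+3(1+N\delta)/\ell=1+\cO(\eps)$. Split the tree at $r$ and at the moved vertices into pieces whose roots have one child each. Every piece has at most $2^\ell=k$ vertices. Contract the pieces of length zero. The others are our blocks.

\textbf{Choosing witness paths.} We use the random construction of \cite{BGRS}. In a block, let each vertex with two children select one of its two child edges, uniformly and independently. Let $p(v)$ be the inlet reached from $v$ along selected edges. For each pair $v',v''$ of siblings, take the witness path from $p(v')$ to $p(v'')$. For the child $v$ of the outlet, take the path from the outlet to $p(v)$. These paths define a spanning tree on the inlets and the outlet.

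Give the top edge an independent random number $J$ with $\Pr[J=j]=2^{-j}$ for $j\ge1$. Give each selected edge the number of the edge above it plus one, and each other edge the number $1$. By induction from the top, the number $J_e$ of any edge $e$ is distributed like $J$, and at most $J_e$ witness paths use $e$. There are fewer than $k$ witness paths, so $j(e):=\min\{J_e,k\}$ is a valid index. Since $\sum_j2^{-j}H_j=\ln4$ and $\Pr[J>k]\le\eps$, both $\mathbb{E}\,\alpha_{j(e)}$ and $\mathbb{E}\,\sigma_{j(e)}$ are at most $\rho+\cO(\eps)$.

\textbf{Forming trunks.} In each branch at $r$ that holds units, these units and the blocks on their root paths form a trunk. A nonempty $S\subseteq T$ is left by a block on the root path of any of its terminals. Let $f^*_e$ be the weight below an edge $e$. A block carries at most $N$ units, so the left side of (\ref{eq:decomp}) is at most
\[
  \sum_ec(e)\big(\alpha_{j(e)}+2\eps+\sigma_{j(e)}f^*_e\big).
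\]
Its expectation is at most $(\rho+\cO(\eps))\sum_ec(e)(1+f^*_e)\le(\rho+\cO(\eps))\OPT$.
\end{proof}

These trunks can collect almost all prizes of the clusters they leave, with only a constant number of credits per class and window.

\begin{lemma}\label{lem:sparse}
Assume (\ref{eq:star}). Let $\cK_1\subseteq\cK^*$ consist of the blocks in the trunks of Lemma~\ref{lem:decomp}, and let $\cS_1:=\bigcup_{K\in\cK_1}\cS(K)$. For some constant $m_0$, there are credits for these trunks such that
\begin{enumerate}
\item[(i)] no cluster is credited twice, and the total prize is at least $y(\cS_1)-2\eps\,y(\cS)-\cO(\eps)\OPT$;
\item[(ii)] each trunk has at most $m_0$ credits of any given class and window.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\in\cK_1$ leave the cluster $S$. The \emph{visit} $V(K,S)$ is the smallest set of blocks that contains $K$ and every block that is attached to one of its members at a position in $S$. Its length is the total length of its blocks. Every block of $\cK_1$ with an inlet in $S$ belongs to a visit of $S$. Indeed, as $r\notin S$, we can follow the attachments up to the first block whose outlet is outside $S$.

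Put $\eta:=\eps^2/\bar\alpha$, and choose a constant $h\in\mathbb{N}$ with $(1+\eps)^{-h}\le\eps^2/2$. We discard clusters from $\cS_1$ in four rounds.

\textbf{Round 1.} Discard $S$ if more than $1/\eps$ blocks of $\cK_1$ leave it. By (\ref{eq:star}) and (\ref{eq:decomp}), the lost prize is at most $\eps\sum_{K\in\cK_1}y(\cS(K))=\cO(\eps)\OPT$.

\textbf{Round 2.} Discard a remaining $S$ if each of its visits is shorter than $\eta z_S$. Consider an inclusion-wise maximal cluster $S$ discarded in this round. Every cluster of $\cS_1$ inside $S$ is left by a block in one of the at most $1/\eps$ visits of $S$. By (\ref{eq:star}), all these clusters together have prize at most $\bar\alpha\eta z_S/\eps=\eps z_S$. The maximal clusters are disjoint, so their sizes sum to at most $y(\cS)$. We lose at most $\eps\,y(\cS)$.

For each remaining $S$, fix a block $K_S$ such that $V(K_S,S)$ has length at least $\eta z_S$.

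\textbf{Round 3.} Discard $S$ if $(K_S,S)$ violates (\ref{eq:credit}). For a fixed block $K=K_S$, these clusters lie in at most $k$ chains. By (C2), each chain has prize at most $\eps c(K)/k$. We lose $\cO(\eps)\OPT$ in total.

\textbf{Round 4.} Discard $S$ if at least $h$ clusters of its own class properly contain it. By the definition of size, no cluster contains two disjoint clusters of its own class. So each class splits into chains with pairwise disjoint largest members. By (C1) and (C2), a chain with largest member $S'$ loses at most $(1+\eps)^{-h}\theta_{S'}\le\eps y_{S'}$. We lose at most $\eps\,y(\cS)$ in total.

We take the credits $(K_S,S)$ for all remaining clusters. This gives (i).

For (ii), fix a trunk and a class $i$. To each block $K$ assign the interval $I(K):=[\lambda(K),\lambda^+(K))$, where $\lambda^+(K)$ is the largest label of a block or unit attached to $K$. This interval has length at least $\eps c(K)/N$. Each real number lies in at most $N$ of these intervals. To see this, choose for each $K$ a unit that enters $K$ at label $\lambda^+(K)$. Labels decrease along a route, so blocks that choose the same unit have disjoint intervals.

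Let $(K_S,S)$ be a credit of class $i$ in this trunk. The union of the intervals of the blocks in $V(K_S,S)$ is an interval starting at $\lambda(K_S)$. By the previous paragraph, it contains
\[
  I_S:=[\lambda(K_S),\ \lambda(K_S)+\eta'2^i),\qquad\text{where }\eta':=\eps\eta/N^2 .
\]
Each block in a visit of $S$ has a vertex in $S$, and after Round~4 each point lies in at most $h$ credited clusters of class $i$. Hence each real number lies in at most $Nkh$ of the intervals $I_S$. The intervals $I_S$ of the credits in one window lie in a common interval of length $(2\Lambda+\eta')2^i$. So there are at most $m_0:=Nkh(2\Lambda+\eta')/\eta'$ of them.
\end{proof}

\subsection{Proving Theorem~\ref{thm:main} and Theorem~\ref{thm:spanning}}\label{sec:main-result}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:spanning}]
Run Algorithm~\ref{alg:main} with $Q:=\lceil3m_0/\eps\rceil$, and with a polynomial upper bound $\lambda_{\max}$ on the right side of (\ref{eq:decomp}). Each iteration takes polynomial time, and each but the last lowers $\Phi\ge0$ by at least $\eps$. So the algorithm runs in polynomial time.

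The final configuration satisfies (\ref{eq:star}). Take the trunks of Lemma~\ref{lem:decomp} with the credits of Lemma~\ref{lem:sparse}. For a uniformly random $\chi\in\mathcal H$, each credit has a conflict with probability at most $3m_0/Q\le\eps$. So for some $\chi\in\mathcal H$, deleting all credits with a conflict loses a prize of at most $\eps\,y(\cS)$. After this deletion no trunk has positive value, because the algorithm has stopped. Summing over the trunks gives
\[
  y(\cS_1)-3\eps\,y(\cS)+b(U)\le\sum_{K\in\cK_1}\alpha(K)+\sum_{u\in U}\lambda(u)+\cO(\eps)\OPT.
\]
Every cluster outside $\cS_1$ is left by a block of $\cK^*\setminus\cK_1$. So (\ref{eq:star}) gives
\[
  y(\cS\setminus\cS_1)\le\sum_{K\in\cK^*\setminus\cK_1}\alpha(K).
\]
Adding both inequalities and using (\ref{eq:decomp}), we obtain
\[
 (1-3\eps)\big(y(\cS)+b(U)\big)\le(\rho+\cO(\eps))\OPT.
\]
By (\ref{eq:output}) and Lemma~\ref{lem:normal}, the approximation factor is $\rho+\cO(\eps)$. Rescaling $\eps$ proves the general statements.

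For Theorem~\ref{thm:main}, take $\nu=0.216$. Then $(1+\nu)\ln4<1.6858$. The first six terms of the series sum to less than $0.29521$, and the others to at most $e^{-\nu H_7}/512<0.00112$. Since $0.29633/0.432<0.68595$, we get $\rho<1.68595$. For Theorem~\ref{thm:spanning}, take $\nu=0.4078$. Then $e^{-\nu}/(4\nu)<0.4078$, so $\rho=1.4078$.
\end{proof}

Table~\ref{table:factors} compares these factors with the earlier ones.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
 & General case & Spanning case\\
\midrule
Khazraei and Held \cite{KH} & $2.387$ & $2.000$\\
Foos, Held and Spitzley \cite{FHS} & $2.048$ & $1.708$\\
Perner \cite{Perner} & $2.041$ & $1.698$\\
Theorems~\ref{thm:main} and~\ref{thm:spanning} & $1.686$ & $1.408$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time approximation factors, rounded up.}\label{table:factors}
\end{table}

\section{An Approximation Scheme in the Plane}\label{sec:plane}

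By Lemma~\ref{lem:normal}, flows come in units of constant weight. Large flows can be sent straight to the root at little extra cost. So a dynamic program has to distinguish only a constant number of flow values. We combine this observation with Arora's shifted dissection \cite{Arora} and the following result.

\begin{theorem}[Bodlaender, Cygan, Kratsch and Nederlof \cite{BCKN}]\label{thm:rank}
Let $\mathcal P$ be a set of weighted partitions of a set $X$. In time $|\mathcal P|\,2^{\cO(|X|)}$ one can compute a subset of at most $2^{|X|}$ members that preserves, for every partition $q$ of $X$, the minimum weight of a member whose join with $q$ is $\{X\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let now $n:=|T|+1$, and normalize the weights by Lemma~\ref{lem:normal}. Let $\Delta\le\OPT$ be the side length of a smallest axis-parallel square containing $T\cup\{r\}$. It suffices to consider trees inside this square with at most $2n$ vertices. Moving all vertices, including the terminals, to a grid of spacing $\eps\Delta/(n(1+w(T)))$ changes the cost by $\cO(\eps)\OPT$. We merge terminals that coincide, and join the original points to their grid points at the end. After scaling, all vertices are integer points of $[0,L)^2$, where $L$ is a polynomially bounded power of two.

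\textbf{Reducing to logarithmic treewidth.} Shift the square $[-\frac12,2L-\frac12)^2$ by a uniformly random vector in $\{-L+1,\dots,0\}^2$. Quarter it recursively down to unit squares. Give each square its own $4m$ \emph{portals}, equally spaced along its boundary, where $m:=\lceil\eps^{-1}\log_2(2L)\rceil$. The \emph{bag} of a unit square consists of its portals and its center. The bag of any other square consists of its portals and those of its four children. Let $G$ be the graph in which each bag is a clique, with edge lengths $c$. The bags form a tree decomposition of $G$ of width $\cO(m)$.

Let $p$ be an integer point in a square of side $s$, and let $x$ be a portal of that square. We claim that $\dist_G(p,x)\le c(p,x)+2s/m$. This is clear for $s=1$. Otherwise, the segment $px$ meets the boundary of the child containing $p$ within distance $s/(2m)$ of a portal of that child. The detour through this portal costs at most $s/m$, and induction proves the claim.

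The same argument gives $\dist_G(p,q)\le c(p,q)+\cO(s/m)$ for integer points $p\neq q$ whose smallest common square has side $s$. The squares of side $s'$ separate $p$ and $q$ with probability at most $2c(p,q)/s'$. Summing over all side lengths yields $\mathbb{E}\,\dist_G(p,q)\le(1+\cO(\eps))c(p,q)$. Replace every edge of an optimum tree by a shortest path in $G$. We see that for some shift, $G$ contains a tree of cost at most $(1+\cO(\eps))\OPT$. We try all shifts.

\textbf{Bounding the flow.} A \emph{hub solution} consists of a connected subgraph $A$ of $G$ containing $T\cup\{r\}$, a set $Z\subseteq V(A)$ of \emph{hubs} with $r\in Z$, and an integral flow $f$ of units on $A$. No flow leaves a hub. Every other vertex sends out its own units and all units it receives, and these must be fewer than $1/\eps^3$. If $m_v$ units end at the hub $v$, including its own, the \emph{price} of the hub solution is
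\[
  c(A)+\delta\|f\|+\sum_{v\in Z}(1+\delta m_v)\,c(r,v).
\]
Adding the edges $\{r,v\}$ for $v\in Z$ gives a solution in the plane that costs at most this price.

Conversely, traverse a tree in $G$ bottom-up, and declare a vertex a hub as soon as at least $1/\eps^3$ units have gathered there. Then $1+\delta m_v\le(1+\eps)\delta m_v$ for all hubs $v\ne r$. So the price is at most $1+\eps$ times the cost of the tree. It therefore suffices to find a cheapest hub solution.

\textbf{The dynamic program.} Add $r$ to all bags and use the standard dynamic program for Steiner trees on a tree decomposition, introducing each edge once. For each vertex of the current bag, record whether it is unused, a hub, or used but not a hub. In the last case, also record how many units it has received and sent so far. Flow conservation is checked when a vertex is forgotten. There are $2^{\cO(m)}$ records for fixed $\eps$. Given the records, the price is a sum of contributions of single edges and vertices.

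For each record we store the partitions of the used bag vertices into components, weighted by the least price of a partial solution. Whether an extension is connected depends only on the join of the two partitions. So we may apply Theorem~\ref{thm:rank} after each step, as in the Steiner tree algorithm of \cite{BCKN}. The running time is $2^{\cO(m)}n^{\cO(1)}$, which is polynomial for fixed $\eps$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Choosing the Steiner tree together with the routes of the delay weights gives the factors $1.686$ in general metrics and $1.408$ in the spanning case. In the plane, the delay cost is no obstacle to an approximation scheme. The exponents in our running times grow quickly with $1/\eps$, so for large instances the algorithm of \cite{FHS} remains the practical choice.

Whether $\ln4+\eps$ can be achieved in general metrics remains open, and we do not claim that our analysis is tight. We lose because some flow stays on edges that are no longer needed for connectivity. Rounding this flow costs the factor $1+\nu$ on tree edges that carry no flow. Avoiding this loss seems to require a way to divert such flow into the tree while controlling the delay it meets there.

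\begin{thebibliography}{99}
\bibitem{AYZ} N.~Alon, R.~Yuster, U.~Zwick. Color-coding. \emph{J.\ ACM} 42(4), 1995.
\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J.\ ACM} 45(5), 1998.
\bibitem{BPR} M.~Benedito, L.~Pedrosa, H.~Rosado. On the inapproximability of the cable-trench problem. \emph{LAGOS}, 2021.
\bibitem{BCKN} H.~Bodlaender, M.~Cygan, S.~Kratsch, J.~Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inf.\ Comput.} 243, 2015.
\bibitem{BD} A.~Borchers, D.-Z.~Du. The $k$-Steiner ratio in graphs. \emph{SIAM J.\ Comput.} 26(3), 1997.
\bibitem{BGRS} J.~Byrka, F.~Grandoni, T.~Rothvo\ss, L.~Sanit\`a. Steiner tree approximation via iterative randomized rounding. \emph{J.\ ACM} 60(1), 2013.
\bibitem{CW} J.~L.~Carter, M.~Wegman. Universal classes of hash functions. \emph{J.\ Comput.\ Syst.\ Sci.} 18(2), 1979.
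\bibitem{FHS} F.~Foos, S.~Held, Y.~K.~D.~Spitzley. Tighter approximation for the uniform cost-distance Steiner tree problem. \emph{APPROX/RANDOM}, 2023. arXiv:2305.03381.
\bibitem{GORZ} M.~Goemans, N.~Olver, T.~Rothvo\ss, R.~Zenklusen. Matroids and integrality gaps for hypergraphic Steiner tree relaxations. \emph{STOC}, 2012.
\bibitem{GKR} A.~Gupta, A.~Kumar, T.~Roughgarden. Simpler and better approximation algorithms for network design. \emph{STOC}, 2003.
\bibitem{GLL} A.~Gupta, E.~Lee, J.~Li. A local search-based approach for set covering. \emph{SOSA}, 2023. arXiv:2211.04444.
\bibitem{KH} A.~Khazraei, S.~Held. An improved approximation algorithm for the uniform cost-distance Steiner tree problem. \emph{WAOA 2020}, 2021.
\bibitem{MMP} A.~Meyerson, K.~Munagala, S.~Plotkin. Cost-distance: two metric network design. \emph{SIAM J.\ Comput.} 38(4), 2008.
\bibitem{Perner} E.~Perner. Pairwise reconnection for uniform cost-distance Steiner trees. arXiv:2611.09374, 2026.
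\bibitem{TZ} V.~Traub, R.~Zenklusen. Local search for weighted tree augmentation and Steiner tree. \emph{SODA}, 2022. arXiv:2107.07403.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:potential}}\label{app:potential}

\begin{proof}
For integers $j\ge0$ and reals $z\ge0$, define
\[
  F_j(z):=\int_0^1\frac{1-(1-q)^j(1-zq)_+}{q}\,dq .
\]
Then $F_j(0)=H_j$ and $F_j'(z)=\int_0^{\min\{1,1/z\}}(1-q)^j\,dq$, where $1/0:=\infty$. So $F_j$ is increasing and concave, $F_j'(0)=1/(j+1)$, and
\begin{equation}\label{eq:slope}
  zF_j'(z)\le\min\{1,z\},\quad\text{with equality for }j=0.
\end{equation}
For $j\ge1$, the difference
\[
  d_j(z):=F_j(z)-F_{j-1}(z)=\int_0^1(1-q)^{j-1}(1-zq)_+\,dq
\]
is positive and nonincreasing in both $j$ and $z$. Moreover,
\begin{equation}\label{eq:identity}
  j\,d_j(z)+zF_j'(z)=-\int_0^1\frac{d}{dq}\Big[(1-q)^j(1-zq)_+\Big]\,dq=1 .
\end{equation}

Write $x:=f/\mu$ and $\gamma_j:=e^{-\nu H_j}$. We define $a(0,f):=0$ and
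\begin{align*}
  \varphi(j,f)&:=f+\nu H_j+F_j(\gamma_jx),\\
  a(j,f)&:=d_j(\gamma_jx)+\frac\nu j(1-x)_+\qquad(j\ge1),\\
  b(j,f)&:=\frac{\partial\varphi}{\partial f}(j,f)=1+\frac{\gamma_j}\mu F_j'(\gamma_jx).
\end{align*}
Property (ii) follows from (\ref{eq:slope}) for $j=0$ and from (\ref{eq:identity}) for $j\ge1$. In (iii), positivity is clear, and $\alpha_j+\sigma_jf$ is the tangent to the concave function $\varphi(j,\cdot)$ at $0$.

For (i), let $i<j$. Since $\gamma_ix\le x$, inequality (\ref{eq:slope}) gives
\[
  F_i(\gamma_ix)-F_i(\gamma_jx)\le\min\{1,x\}\ln\frac{\gamma_i}{\gamma_j}=\nu(H_j-H_i)\min\{1,x\}.
\]
Using $H_j-H_i\ge(j-i)/j$ and the monotonicity of $d_j$ in $j$, we get
\[
  \varphi(j,f)-\varphi(i,f)\ge F_j(\gamma_jx)-F_i(\gamma_jx)+\nu(H_j-H_i)(1-x)_+\ge(j-i)\,a(j,f).
\]
Now let $j'\le j$ and $f'\le f$. Concavity gives $\varphi(j,f)-\varphi(j,f')\ge(f-f')\,b(j,f)$. As $a(j,\cdot)$ is nonincreasing, the last display gives $\varphi(j,f')-\varphi(j',f')\ge(j-j')\,a(j,f)$. The sum of these two inequalities is (i).
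\end{proof}

\end{document}
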